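\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\W}{\mathcal W}

\begin{document}
\title[An elementary proof of P\'olya-type bounds]{An elementary proof of
P\'olya-type bounds for some anisotropic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp upper bound, due to Della Pietra and
Gavitone, for the first Dirichlet eigenvalue of the anisotropic $p$-Laplacian in
a convex set. It consists in covering a polytope by prisms and testing with a
truncated $p$-sine function. The same choice of a truncated profile gives their
lower bound for the $p$-torsional rigidity. We also shorten the proof of their
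stability estimate.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a norm on $\R^n$, $n\ge2$, of class $C^1$ away from the origin, and
let $1<p<\infty$. The operator
\[
\mathcal Q_pu=\operatorname{div}\big(H(Du)^{p-1}\nabla H(Du)\big)
\]
reduces to the $p$-Laplacian for the Euclidean norm, and to the
pseudo-$p$-Laplacian for the $\ell^p$ norm. We are concerned with its first
Dirichlet eigenvalue $\lambda_p(\Omega)$ in a bounded convex open set $\Omega$.

For the Laplacian in the plane, P\'olya \cite{po} bounded the first eigenvalue
by $\frac{\pi^2}{4}P(\Omega)^2/|\Omega|^2$, where $P$ is the perimeter, and Jo\'o
and Stach\'o \cite{js} treated higher dimensions. The main theorem of Della
Pietra and Gavitone \cite{dpg} is the general estimate
\begin{equation}\label{main}
\lambda_p(\Omega)\le\left(\frac{\pi_p}{2}\right)^p
\left(\frac{P_H(\Omega)}{|\Omega|}\right)^p
\end{equation}
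(see Section 2 for the notation). The same paper contains a lower bound for the
$p$-torsional rigidity and a stability estimate, the latter in the line of
\cite{pw,bnt}.

The proof of \eqref{main} in \cite{dpg} follows P\'olya's method of interior
parallels. So do the shortest versions we know, given in the Euclidean case by
Brasco \cite{br} and, for $p=2$, by Cont, Leonardi and Saracco \cite{cls}. There
the test function is a cosine, or its nonlinear analogue, of the \emph{volume}
of the inner parallel set whose boundary passes through $x$. Computing its
Rayleigh quotient requires the eikonal equation for the distance to the
boundary, the coarea formula to differentiate that volume, the monotonicity of
the perimeters of the parallel sets, and a change of variable depending on
$\Omega$. The Euclidean inequality also follows from the monotonicity in $p$ of
$\lambda_p(\Omega)^{1/p}/\pi_p$, proved in \cite{dp} by means of the
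log-concavity of the eigenfunction.

Our purpose is to prove \eqref{main} with none of these tools. It is enough to
consider polytopes, where the distance $d$ to the boundary is a minimum of affine
functions. After a dilation $|\Omega|/P_H(\Omega)=\pi_p/2$, and we test with the
explicit function
\[
u=\sin_p\big(\min\{d,\pi_p/2\}\big).
\]
The point is that $H(Du)^p-u^p+\max\sin_p^p$ is nonnegative. Its integral can
therefore be bounded by covering $\Omega$ with one prism for each facet and
ignoring the overlaps, and on each prism the integral is one-dimensional.

The ingredients have precedents. The division of a polygon according to the
nearest side was used by Makai \cite{ma}, and in any dimension by Prinari and
Zagati \cite{pz}, for bounds in the opposite direction. Erecting rectangles of
height $|\Omega|/P(\Omega)$ on the sides is the folklore proof that a convex
polygon has inradius at least $|\Omega|/P(\Omega)$. A truncated one-dimensional
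eigenfunction of the distance, together with a bound on the area of its sublevel
sets, was used by Tilli and Zucco \cite{tz} in a planar optimization problem. We
claim as new only the resulting proof of \eqref{main}.

Section 2 fixes the notation, and Section 3 contains the covering lemma. In
Section 4 we prove \eqref{main} and its optimality, and then the stability
estimate. Section 5 deals with the torsional rigidity. The proof of \eqref{main}
uses only Sections 2.1--2.3 and Lemma \ref{prism}.

\section{Notation and preliminaries}

\subsection{The norm and the perimeter}
If $\nu\neq0$ and $w=\nabla H(\nu)$, the homogeneity and the convexity of $H$
give
\begin{equation}\label{w}
w\cdot\nu=H(\nu),\qquad |w\cdot\xi|\le H(\xi)\quad\text{for all }\xi\in\R^n.
\end{equation}
The anisotropic perimeter of a bounded convex open set, with outer unit normal
$\nu$, is
\[
P_H(\Omega)=\int_{\de\Omega}H(\nu)\,d\mathcal H^{n-1}.
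\]
We use the standard approximation by polytopes
\cite[Theorem 1.8.16 and Section 5.1]{sch}: there are open convex polytopes
$K_j$ such that
\begin{equation}\label{approx}
K_j\subset\Omega,\qquad |K_j|\to|\Omega|,\qquad P_H(K_j)\to P_H(\Omega).
\end{equation}

\subsection{The eigenvalue and the torsional rigidity}
We work with the variational definitions
\[
\lambda_p(\Omega)=\inf_{u}\frac{\int_\Omega H(Du)^p\,dx}{\int_\Omega|u|^p\,dx},
\qquad
\tau_p(\Omega)^{p-1}=\sup_{u}
\frac{\left(\int_\Omega u\,dx\right)^p}{\int_\Omega H(Du)^p\,dx},
\]
where $u\in W^{1,p}_0(\Omega)\setminus\{0\}$, and $u\ge0$ in the supremum. When
the set grows, $\lambda_p$ decreases and $\tau_p$ increases. Moreover
$\lambda_p(s\Omega)=s^{-p}\lambda_p(\Omega)$ for $s>0$.

\subsection{The $p$-sine function}
Put
\[
\Phi(y)=\int_0^y\Big(1-\frac{s^p}{p-1}\Big)^{-1/p}ds,\qquad
\pi_p=2\,\Phi\big((p-1)^{1/p}\big),
\]
and let $z=\sin_p$ be the inverse of $\Phi$, defined on $[0,\pi_p/2]$. It is a
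$C^1$ function, increasing from $0$ to $(p-1)^{1/p}$, with
$(z')^p=1-z^p/(p-1)$. Differentiation gives $((z')^{p-1})'=-z^{p-1}$ in the open
interval. Since $z(0)=z'(\pi_p/2)=0$, multiplying by $z$ and integrating by
parts we find
\begin{equation}\label{sine}
\int_0^{\pi_p/2}(z')^p\,dt=\int_0^{\pi_p/2}z^p\,dt.
\end{equation}

\section{A preliminary result on polytopes}

Let $\Omega=\{x\colon x\cdot\nu_i<b_i,\ i=1,\dots,m\}$ be a bounded open
polytope, with closed facets $F_i$ and outer unit normals $\nu_i$. We set
\[
\ell_i(x)=\frac{b_i-x\cdot\nu_i}{H(\nu_i)},\qquad d=\min_i\ell_i .
\]
The function $d$ is piecewise affine, positive in $\Omega$ and zero on
$\de\Omega$, and $H(D\ell_i)=1$. Hence, if $f$ is $C^1$ and $f(0)=0$, then
$u=f(d)$ belongs to $W_0^{1,p}(\Omega)$ and $H(Du)=|f'(d)|$ almost everywhere.

\begin{lemma}\label{prism}
For every continuous function $G\colon[0,+\infty[\,\to[0,+\infty[$,
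\[
\int_\Omega G(d)\,dx\le P_H(\Omega)\int_0^\infty G(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $w_i=\nabla H(\nu_i)$, and let $x\in\Omega$ be such that $d(x)=\ell_i(x)=t$.
By \eqref{w}, the point $y=x+tw_i$ satisfies $\ell_i(y)=0$ and
$\ell_j(y)\ge\ell_j(x)-t\ge0$ for all $j$, that is, $y\in F_i$. Thus
$\Omega\cap\{d=\ell_i\}$ is contained in the prism
$\{y-tw_i\colon y\in F_i,\ t>0\}$. On this prism $\ell_i=t$, and the volume
element is $(w_i\cdot\nu_i)\,d\mathcal H^{n-1}(y)\,dt$, with
$w_i\cdot\nu_i=H(\nu_i)$. Since $G\ge0$,
\[
\int_{\Omega\cap\{d=\ell_i\}}G(d)\,dx\le
H(\nu_i)\,\mathcal H^{n-1}(F_i)\int_0^\infty G(t)\,dt .
\]
It remains to sum over $i$.
\end{proof}

\section{Upper bounds for $\lambda_p(\Omega)$}

\subsection{The P\'olya-type estimate}

\begin{theo}[{\cite[Theorem 4.1]{dpg}}]\label{thm}
Inequality \eqref{main} holds for every bounded convex open set
$\Omega\subset\R^n$.
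\end{theo}

\begin{proof}
By \eqref{approx} and $\lambda_p(\Omega)\le\lambda_p(K_j)$, we may assume that
$\Omega$ is a polytope. By scaling, we may also assume that
$|\Omega|=\frac{\pi_p}{2}P_H(\Omega)$, and the claim becomes
$\lambda_p(\Omega)\le1$. Let
\[
f(t)=\sin_p\big(\min\{t,\pi_p/2\}\big),\qquad u=f(d),\qquad
G=(f')^p+(p-1)-f^p .
\]
Then $G\ge0$ and $G=0$ for $t\ge\pi_p/2$, and \eqref{sine} gives
$\int_0^\infty G\,dt=(p-1)\pi_p/2$. By Lemma \ref{prism},
\[
\int_\Omega H(Du)^p\,dx-\int_\Omega u^p\,dx
=\int_\Omega G(d)\,dx-(p-1)|\Omega|
\le(p-1)\Big(\frac{\pi_p}{2}P_H(\Omega)-|\Omega|\Big)=0 .
\]
So the Rayleigh quotient of $u$ is at most $1$.
\end{proof}

\begin{rem}\label{opt}
The constant in \eqref{main} is optimal for every $H$, $n$ and $p$. This is the
usual slab example (compare \cite{dpg,br}), tilted according to the norm. Let
$w=\nabla H(e_n)$ and
\[
S_\varepsilon=\big\{y+tw\colon y\in\,]0,1[^{\,n-1}\times\{0\},\
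|t|<\varepsilon\big\}.
\]
Then $|S_\varepsilon|=2\varepsilon H(e_n)$ and
$P_H(S_\varepsilon)=2H(e_n)+O(\varepsilon)$, so that
$\varepsilon P_H(S_\varepsilon)/|S_\varepsilon|\to1$ as $\varepsilon\to0$. By
\eqref{w}, $H(Du)\ge|w\cdot Du|=|\de_tu|$. The first Dirichlet eigenvalue of the
$p$-Laplacian in an interval of length $2\varepsilon$ is
$(\pi_p/2\varepsilon)^p$ (see \cite{li}). Using this on each segment parallel to
$w$, we get $\lambda_p(S_\varepsilon)\ge(\pi_p/2\varepsilon)^p$. Hence the ratio
of the two sides of \eqref{main} tends to $1$.
\end{rem}

\subsection{The stability estimate}
Adding a constant to make the integrand nonnegative also shortens the proof of
the second eigenvalue estimate of \cite{dpg}. As in that paper, we assume here
that $H^p$ is strictly convex, and we need some convex geometry.

Let $H^o$ be the dual norm, $\W_r=\{H^o<r\}$ the Wulff shape of radius $r$, and
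$\kappa_n=|\W_1|$. Then $P_H(\W_r)=n\kappa_nr^{n-1}$ and $H(DH^o)=1$ almost
everywhere. We use two known facts.
\begin{enumerate}
\item[(a)] On convex sets $P_H$ is $n$ times the mixed volume
$V(\cdot,\dots,\cdot,\W_1)$. It is therefore increasing under inclusion, and the
general Brunn--Minkowski theorem \cite[Theorem 7.4.5]{sch} gives
\[
P_H(A+B)^{\frac1{n-1}}\ge P_H(A)^{\frac1{n-1}}+P_H(B)^{\frac1{n-1}}.
\]
\item[(b)] The first eigenvalue is simple \cite{bfk}, so convex symmetrization
\cite{aflt} shows that a positive first eigenfunction in $\W_R$ has the form
$v=\varphi(H^o)$. The profile $\varphi$ minimizes the same one-dimensional
quotient as in the Euclidean ball. In particular $\varphi\in C^1([0,R])$ and
$\varphi(R)=0$.
\end{enumerate}

\begin{theo}[{\cite[Theorem 4.2]{dpg}}]
Let $\Omega\subset\R^n$ be bounded, convex and open. Let $\tilde\Omega=\W_R$ be
such that $P_H(\tilde\Omega)=P_H(\Omega)$, and let $v$ be a positive first
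eigenfunction in $\tilde\Omega$. Then
\begin{equation}\label{stab}
\frac{\lambda_p(\Omega)-\lambda_p(\tilde\Omega)}{\lambda_p(\Omega)}\le
\frac{\|v\|_\infty^p}{\|v\|_p^p}\,|\tilde\Omega|
\left(1-\frac{n^{\frac n{n-1}}\kappa_n^{\frac1{n-1}}|\Omega|}
{P_H(\Omega)^{\frac n{n-1}}}\right).
\end{equation}
\end{theo}

\begin{proof}
The last factor equals $1-|\Omega|/|\tilde\Omega|$. The left-hand side is
increasing in $\lambda_p(\Omega)$ and, by scaling, all the other quantities
depend continuously on $|\Omega|$ and $P_H(\Omega)$. By \eqref{approx} we may
thus assume that $\Omega$ is a polytope.

For $0<t<\max d$ let $\Omega_t=\{d>t\}$. Since $H(D\ell_i)=1$, we have
$\Omega_t+\W_t\subset\Omega$. By (a), it follows that $t<R$ and
$P_H(\Omega_t)\le n\kappa_n(R-t)^{n-1}$. Fubini's theorem on each set
$\{d=\ell_i\}$, where $|Dd|=1/H(\nu_i)$, then gives for any continuous $G\ge0$
\[
\int_\Omega G(d)\,dx=\int_0^{\max d}G(t)P_H(\Omega_t)\,dt
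\le\int_0^RG(t)\,n\kappa_n(R-t)^{n-1}dt=\int_{\tilde\Omega}G(R-H^o)\,dx .
\]
Write $\lambda=\lambda_p(\Omega)$, $M=\|v\|_\infty$, $f(t)=\varphi(R-t)$, and
choose $G=|f'|^p+\lambda(M^p-f^p)$. Since $f(d)\in W_0^{1,p}(\Omega)$, the
definition of $\lambda$ shows that the first integral is at least
$\lambda M^p|\Omega|$. The last one equals
$(\lambda_p(\tilde\Omega)-\lambda)\|v\|_p^p+\lambda M^p|\tilde\Omega|$. Therefore
\[
\big(\lambda-\lambda_p(\tilde\Omega)\big)\|v\|_p^p\le
\lambda M^p\big(|\tilde\Omega|-|\Omega|\big),
\]
which is \eqref{stab}.
\end{proof}

\begin{rem}
The test function and the comparison of perimeters in this proof are those of
\cite{bnt,dpg}. The argument above only avoids the differential inequalities
for the perimeter and the volume of the level sets.
\end{rem}

\section{A lower bound for $\tau_p(\Omega)$}

\begin{theo}[{\cite[Theorem 5.1]{dpg}}]
For every bounded convex open set $\Omega\subset\R^n$,
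\begin{equation}\label{tors}
\tau_p(\Omega)\ge\frac{p-1}{2p-1}\,
\frac{|\Omega|^{\frac{2p-1}{p-1}}}{P_H(\Omega)^{\frac p{p-1}}}.
\end{equation}
\end{theo}

\begin{proof}
By \eqref{approx} and $\tau_p(\Omega)\ge\tau_p(K_j)$, we may assume that
$\Omega$ is a polytope. Let $q=p/(p-1)$ and $L=|\Omega|/P_H(\Omega)$. The
right-hand side of \eqref{tors} is $T=|\Omega|L^q/(q+1)$. For
$u=\frac1q\big(L^q-(L-d)_+^q\big)$, Lemma \ref{prism} yields
\[
\int_\Omega H(Du)^p\,dx=\int_\Omega(L-d)_+^q\,dx\le
P_H(\Omega)\frac{L^{q+1}}{q+1}=T .
\]
Consequently $\int_\Omega u\,dx\ge\frac1q\big(L^q|\Omega|-T\big)=T$, and
$\tau_p(\Omega)^{p-1}\ge T^p/T$.
\end{proof}

\begin{rem}
This constant is also optimal for every $H$, $n$ and $p$. In the sets
$S_\varepsilon$ of Remark \ref{opt}, any $u\in W_0^{1,p}(S_\varepsilon)$ satisfies
\[
\int_{S_\varepsilon}u\,dx=-\int_{S_\varepsilon}t\,\de_tu\,dx\le
\Big(\frac{|S_\varepsilon|\,\varepsilon^q}{q+1}\Big)^{1/q}
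\Big(\int_{S_\varepsilon}H(Du)^p\,dx\Big)^{1/p}.
\]
Hence $\tau_p(S_\varepsilon)\le|S_\varepsilon|\,\varepsilon^q/(q+1)$, and the
ratio of the two sides of \eqref{tors} tends to $1$ as $\varepsilon\to0$.
\end{rem}

\end{document}
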